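\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\title{Endpoint Strichartz estimates on $\HH$ for magnetic potentials of critical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
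\begin{document}
\maketitle

\noindent{\bf Abstract}
We prove endpoint Strichartz estimates, with the regularity of the free flow, for wave equations on the hyperbolic plane with measurable matrix potentials of any size satisfying $|A|\lesssim\jr^{-1}$ and $|V|\lesssim\jr^{-2}$. The only other hypothesis is a Hardy inequality at the bottom of the continuous spectrum. It is automatic if $V\ge0$, and it is necessary for the accompanying local energy estimate if the discrete spectrum is finite. Above the bottom, the decay $|A|^2+|V|\lesssim\jr^{-1-\delta}$ with $\delta>0$ suffices, with no spectral hypothesis. In both results the rate of decay of $A$ is optimal.

\section{Introduction}
Linearizing the wave map equation on $\R\times\HH$ around a harmonic map leads to a system of the form
\begin{equation}\label{eq}
\partial_t^2u+Hu=F,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),\qquad H=\nabla_A^*\nabla_A+V,
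\end{equation}
see \cite{Li2,LMZ}. Here $u$ takes values in $\mathbb C^n$, $\nabla_A=d+A$ with $A$ a skew-Hermitian matrix valued one form, and $V$ is a Hermitian matrix valued function. We take $A,V$ bounded and measurable, and define $H$ by its quadratic form on the Sobolev space $\cH^1$. If $A,V$ vanish at infinity, the essential spectrum of $H$ is $[\frac14,\infty)$.

On flat space, Strichartz estimates with potentials are usually deduced from Kato smoothing, following Rodnianski, Schlag \cite{RoS}; see \cite{DF,EGS} for magnetic potentials. On hyperbolic space the free estimates are due to Tataru \cite{Ta} and Anker, Pierfelice \cite{AP}, among others. Asymptotically hyperbolic metrics were treated by Sire, Sogge, Wang, Zhang \cite{SSWZ} and Dai, Wang \cite{DW}. Borthwick, Marzuola \cite{BM} proved dispersive estimates for Schr\"odinger operators with electric potentials, and Germain, L\'eger \cite{GL} proved resolvent estimates for small magnetic ones.

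Two works are closest to ours. Li \cite[Theorem 1.1]{Li1} bounded $D^{1/2}u$ in $L^2_tL^q_x$, $2<q<6$, and $e^{-\alpha r}\nabla u$ in $L^2_tL^2_x$ for solutions of \eqref{eq}. That theorem assumes exponential decay of the potentials, positivity of $H$, three inequalities comparing $H^{1/2}$ with free derivatives, and Kato smoothing for $e^{it\sqrt H}$. These were verified for small potentials in \cite{Li1} and for a particular large potential in \cite{Li2}. For the Schr\"odinger equation on $\mathbb H^d$, Lawrie, L\"uhrmann, Oh, Shahshahani \cite{LLOS} obtained local smoothing and non-endpoint Strichartz estimates for large differentiable potentials decaying faster than $r^{-3}$, in the absence of a threshold resonance. They also raised the question of the optimal weights.

Let $r$ be the distance to a fixed origin $O$, and let $D=(-\Delta)^{1/2}$, $\partial=(\partial_t,\nabla)$. As in \cite{AP,Li1}, we call $(p,q)$ admissible if
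\[
2\le p<\infty,\quad 2<q<\infty,\quad \tfrac1p>\tfrac12\big(\tfrac12-\tfrac1q\big),\qquad\text{and we set}\quad\sigma=\tfrac32\big(\tfrac12-\tfrac1q\big).
\]
For a spectral projection $P$ of $H$, we consider the estimates
\begin{align}
\|D^{1-\sigma}Pu\|_{L^p_tL^q_x}+\|\partial Pu\|_{L^\infty_tL^2_x}&\lesssim\|\nabla u_0\|_{L^2}+\|u_1\|_{L^2}+\|F\|_{L^1_tL^2_x},\label{S}\\
\|\jr^{-1}Pu\|_{L^2_tL^2_x}+\|\jr^{-1}\partial Pu\|_{L^2_tL^2_x}&\lesssim\|\nabla u_0\|_{L^2}+\|u_1\|_{L^2}+\|F\|_{L^1_tL^2_x},\label{LE}
\end{align}
under the decay condition, with an arbitrary constant $C$,
\begin{equation}\label{dec}
|A|^2+|V|\le C\jr^{-1-\delta}.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{dec} with $\delta=1$, and let $P=1_{[1/4,\infty)}(H)$. If
\begin{equation}\label{R}
\|\jr^{-1}f\|_{L^2}\lesssim\big\||H-\tfrac14|^{1/2}f\big\|_{L^2}\qquad\text{for all }f\in\cH^1,
\end{equation}
then $H$ is absolutely continuous on $\Ran P$, and the solutions of \eqref{eq} satisfy \eqref{LE} and, for every admissible pair, \eqref{S}. Conversely, if $H$ has finitely many eigenvalues below $\frac14$, then \eqref{LE} implies \eqref{R}.
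\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{dec} for some $\delta>0$. Then $H$ is purely absolutely continuous on $(\frac14,\infty)$. For every $\lambda_0>0$ and every admissible pair, \eqref{S} and \eqref{LE} hold with $P=1_{[1/4+\lambda_0^2,\infty)}(H)$.
\end{theorem}

\begin{corollary}\label{C1}
Assume \eqref{dec} with $\delta=1$, and let $P=1_{[1/4,\infty)}(H)$.

{\rm(i)} If $V\ge0$, then $P=I$ and \eqref{S}, \eqref{LE} hold.

{\rm(ii)} If the negative part of $V$ is $o(r^{-2})$, then $H$ has finitely many eigenvalues below $\frac14$, and the following are equivalent:
\begin{itemize}
\item[\rm(a)] \eqref{R} holds;
\item[\rm(b)] \eqref{S} holds for some admissible pair with $p=2$;
\item[\rm(c)] $\|e^{it\sqrt H}Pf\|_{L^2(\R\times B)}\le C_B\|f\|_{\cH^1}$ for every ball $B$;
\item[\rm(d)] $H\phi=\frac14\phi$ has no nonzero solution $\phi\in\cH^1_{loc}$ with $\jr^{-1}\phi\in L^2$.
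\end{itemize}
\end{corollary}

\noindent{\bf Remark 1.1} The operators of \cite[Theorem 1.1]{Li1} have the form \eqref{eq} with exponentially decaying $A,V$. The Kato smoothing assumed there gives $P=I$ and (c), so that theorem is contained in ours. The pair $(p,q)=(2,6)$ gives the bound for $D^{1/2}u$ in $L^2_tL^6_x$, which was excluded there.

\noindent{\bf Remark 1.2} In the radial gauge of a smooth connection with curvature $F_A$, one has $|A|\le(\sinh r)^{-1}\int_0^r|F_A|\sinh s\,ds$. So Theorem \ref{T1} covers magnetic fields of size $r^{-1}$, and Theorem \ref{T2} covers fields of size $r^{-1/2-\eps}$.

The decay required of $A$ cannot be weakened.

\begin{theorem}\label{T3}
Let $n=1$ and $V=0$.

{\rm(i)} Let $M(r)>0$ increase to infinity. There is a smooth bounded $A$ with $|A|\le M(r)\jr^{-1}$ for which $H\ge\frac14$ and \eqref{R} holds, but \eqref{LE} fails with $P=I$. If $M(r)=C\log(2+r)$ with $C$ large, then \eqref{S} also fails for every pair with $p=2$.

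{\rm(ii)} For each $\lambda>0$ there is a smooth $A$ with $|A|\lesssim\jr^{-1/2}$ such that $\frac14+\lambda^2$ is an eigenvalue of $H$. Hence Theorem \ref{T2} is false for $\delta=0$.
\end{theorem}

\noindent{\bf Remark 1.3} For \eqref{S} alone, part (i) leaves a gap of one logarithm, which we do not close.

The proofs have two main ingredients. The first is a monotonicity formula, Lemma \ref{mono}, in which $A$ enters only through $|A|^2$. It refines the spherical energy method of Cardoso, Vodev \cite{CV} and Datchev \cite{Da}. The radial part of $A$ cancels by skew-symmetry, and the angular part is absorbed because large hyperbolic circles remain uniformly convex.

The second is needed because $A$ need not be integrable along geodesics, so that the magnetic term cannot be treated as a source for the free equation. We show directly that a wave packet of frequency $\mu$ stays near a light cone and spreads out along it. This gives Strichartz estimates for times up to $\mu^c$ (Proposition \ref{long}). We glue these with local energy decay, as Burq, Guillarmou, Hassell \cite{BGH} did for logarithmic times.

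{\bf Notation}
We write $\|\cdot\|$ for the $L^2$ norm, $\cL=H-\frac14$ and $W=H+\Delta$. The space $\cH^{\pm1}_\mu$ has the norm $\|f\|_{\pm1,\mu}=\|(\mu^2-\Delta)^{\pm1/2}f\|$. Let $S_j=\{j\le r<j+1\}$ and $D_t=-i\partial_t$. We fix a smooth decreasing $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We may assume $\delta\le1$. Constants may depend on $H,p,q$.

\section{Preliminaries}
We use the following known facts.

{\bf Free estimates.} For admissible pairs, $\|D^{-\sigma}e^{\pm itD}f\|_{L^p_tL^q_x}\lesssim\|f\|$ \cite[Theorem 5.2, Remark 5.5]{AP}. We need this only for unit times.

{\bf Kato's theorem} \cite[Theorem XIII.25]{RS}. If $K$ is self-adjoint, $\Omega$ is an interval and $G$ is a bounded operator from $\Ran1_\Omega(K)$ to a Hilbert space, then
\begin{equation}\label{kato}
\sup_{\|f\|=1}\int_\R\|Ge^{itK}1_\Omega(K)f\|^2dt\approx\sup_{I\subset\Omega}|I|^{-1}\|G1_I(K)\|^2 .
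\end{equation}
Since $\|G1_I(K)\|^2$ is countably subadditive in the interval $I$, it suffices to test short intervals.

{\bf Function spaces.} For $2\le q<\infty$ and $\mu\ge1$,
\begin{equation}\label{sob}
\|f\|_{L^q}\lesssim\mu^{-2/q}\|f\|_{1,\mu},\qquad\|\nabla f\|_{L^q}\lesssim\mu\|f\|_{L^q}+\mu^{-1}\|Hf\|_{L^q}.
\end{equation}
The second bound is the interior $W^{1,q}$ estimate on balls of radius $\mu^{-1}$. For $0<s<1$ we have $\|f\|_{L^q}\lesssim\|D^sf\|_{L^q}$. We also have $(L^q,W^{1,q})_{s,2}=B^s_{q,2}\subset H^{s,q}$ \cite[Chapter 7]{Tr}, so for sums over dyadic $\mu\ge1$,
\begin{equation}\label{besov}
\Big\|D^s\sum f_\mu\Big\|_{L^q}^2\lesssim\sum\mu^{2s}\big(\|f_\mu\|_{L^q}+\mu^{-1}\|\nabla f_\mu\|_{L^q}\big)^2 .
\end{equation}

{\bf Finite speed.} By the energy identity, $\cos(t\sqrt H)f$ is supported within distance $|t|$ of $\supp f$ and depends only on the coefficients there. If $H\ge0$ and $\psi\in C_c^\infty(0,\infty)$, then $\psi(\sqrt H/\mu)e^{it\sqrt H}=\int\mu k(\mu(s-t))\cos(s\sqrt H)\,ds$ for a Schwartz function $k$. Therefore
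\begin{equation}\label{speed}
\|1_X\psi(\sqrt H/\mu)e^{it\sqrt H}1_Y\|\lesssim_N\big(1+\mu(d(X,Y)-|t|)_+\big)^{-N}.
\end{equation}

{\bf Operator Lipschitz bound.} Functions in $\dot B^1_{\infty,1}(\R)$ are operator Lipschitz \cite{Pe}. In particular, for $\Phi\in C_c^\infty(\R)$ and bounded self-adjoint $K,K_0$,
\begin{equation}\label{peller}
\|\Phi(K)-\Phi(K_0)\|\lesssim\|\Phi\|_\infty^{1/2}\|\Phi''\|_\infty^{1/2}\|K-K_0\|.
\end{equation}

In polar coordinates write $A=a\,dr+b\sinh r\,d\theta$. To a function $u$ we associate
\[
v=(\sinh r)^{1/2}u,\qquad y=v'+av,
\]
where $'=\partial_r$. These are functions of $r$ with values in $L^2(d\theta)$, whose norm and inner product we denote by $|\cdot|_\theta$ and $(\cdot,\cdot)_\theta$. Put $\nabla_\theta=(\sinh r)^{-1}\partial_\theta$ and $\Lambda=(\sinh r)^{-2}(1-\partial_\theta^2)$. The equation $(\cL-\lambda^2)u=f$ becomes
\begin{equation}\label{sys}
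v'=y-av,\qquad y'=-ay+(\Lambda-\lambda^2)v-\nabla_\theta(bv)-b\nabla_\theta v+\widetilde Vv-g,
\end{equation}
with $g=(\sinh r)^{1/2}f$ and $\widetilde V=V-b^2-\frac54\sinh^{-2}r$.

\begin{lemma}\label{bern}
Let $2<q<\infty$ and $\eps_0=\frac12(\frac12-\frac1q)$. If $u$ is supported in $r\ge1$, then
\[
\|u\|_{L^q}^2\lesssim\int\Big(|\min(1,\Lambda)^{\eps_0/2}(v,v')|_\theta^2+|\Lambda^{1/2}v|_\theta^2\Big)dr .
\]
\end{lemma}
\begin{proof}
Use a smooth partition of unity in $\log\Lambda$ to write $v=\sum_{j\ge0}v_j$, with $\Lambda\gtrsim1$ on $v_0$ and $\Lambda\approx e^{-2j}$ on $v_j$, $j\ge1$. The cutoffs have bounded $r$-derivatives. For $j=0$ apply \eqref{sob}. For $j\ge1$, $v_j(r)$ has $O(e^{-j}\sinh r)$ Fourier modes. Hence $\|u_j\|_{L^\infty}\lesssim e^{-j/2}\sup_r|v_j|_\theta\lesssim e^{-j/2}\|(v_j,v_j')\|$. Interpolating with $L^2$ gives $\|u_j\|_{L^q}\lesssim e^{-2\eps_0j}\|(v_j,v_j')\|$, and we sum in $j$.
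\end{proof}

\begin{lemma}\label{hardy}
There is $c>0$ such that $\|\nabla_Af\|^2-\frac14\|f\|^2\ge c\|\jr^{-1}f\|^2$ for all bounded $A$ and all $f\in\cH^1$.
\end{lemma}
\begin{proof}
This is known, see \cite{LLOS}. By the diamagnetic inequality we may take $A=0$. Write $f=\varphi_0h$, where $\varphi_0\approx(1+r)e^{-r/2}$ is the spherical function with eigenvalue $\frac14$. The left side equals $\int\varphi_0^2|\nabla h|^2$, and $\varphi_0^2\sinh r\approx r(1+r)$. An integration by parts gives $\int_0^\infty\frac r{1+r}|h|^2dr\lesssim\int_0^\infty r(1+r)|h'|^2dr$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
\subsection{A monotonicity formula}
Let $u\in D(H)$ and $f=(\cL-\lambda^2)u$. Given parameters $\ell>0$, $\mu\ge\max(1,\ell)$ and $0<\eps\le\frac12$, set $\gamma=\Lambda(\mu^2+\Lambda)^{-1}$, $m=1-\gamma^\eps$, $\kappa=\frac1{100}$, and
\begin{align*}
E&=|y|_\theta^2+\ell^2|v|_\theta^2,&
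\cF&=(my,y)_\theta+(m(\ell^2-\Lambda)v,v)_\theta+\kappa\eps\Re(\gamma y,v)_\theta,\\
\cG&=|\gamma^{\eps/2}(y,\ell v)|_\theta^2+|\Lambda^{1/2}v|_\theta^2,&
\cD&=\eps\cG+(m\Lambda v,v)_\theta .
\end{align*}
All four are integrable on $[1,\infty)$. Since $\gamma\le\min(1,\Lambda)$,
\begin{equation}\label{comp}
|\cF-E|\le C\cG,\qquad-C\cD\le\cF\le2E+\eps^2|v|_\theta^2,\qquad\eps\cG\le\cD\le2\cG .
\end{equation}

\begin{lemma}\label{mono}
For $r\ge1$, with constants independent of $\lambda,\ell,\mu,\eps$,
\[
\cF'\ge c\cD-Cr^{-1-\delta}\big(\eps^{-1}+\eps\mu^2\ell^{-2}\big)E-C|g+(\lambda^2-\ell^2)v|_\theta\big(|y|_\theta+\eps|\gamma v|_\theta\big).
\]
\end{lemma}
\begin{proof}
We differentiate each Fourier mode in $\theta$. The bounds below also show that the resulting series converges in $L^1_{loc}$.

{\bf Step 1. The main terms.} Put $s=1-\gamma$ and $c_r=\coth r\in[1,\sqrt2]$. Then $\Lambda'=-2c_r\Lambda$, $\gamma'=-2c_r\gamma s$ and $m'=2c_r\eps\gamma^\eps s$. Along $v'=y$, $y'=(\Lambda-\ell^2)v$, one mode of $\cF$ has derivative
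\[
m'(|y|^2+\ell^2|v|^2)+(2c_rm-m')\Lambda|v|^2+\kappa\eps\big[\gamma|y|^2+\gamma(\Lambda-\ell^2)|v|^2+\gamma'\Re(y\cdot\bar v)\big].
\]
From $m\ge\eps\gamma^\eps\log\frac1\gamma\ge\eps\gamma^\eps s(1+\frac s2)$ we get $2c_rm-m'\ge\frac23ms$. Since $\gamma\mu^2=s\Lambda$, the bracket is at least $\frac12\gamma|y|^2+(1-6s)\Lambda|v|^2$. Since $m\ge\eps s$, we have $\frac13ms+\kappa\eps(1-6s)\ge\frac12\kappa\eps$. Finally $\gamma^\eps\le\gamma^\eps s+\gamma$, $\gamma\ell^2\le\Lambda$ and $m\le ms+\eps$. So the sum over all modes is at least $c\cD$.

{\bf Step 2. The potentials.} The bound $m\le\eps\log(1+\mu^2/\Lambda)$ gives
\[
m\Lambda^{1/2}\lesssim\eps\mu\gamma^{1/4}\le\eps\mu\gamma^{\eps/2}.
\]
The terms $-av$ and $-ay$ of \eqref{sys} do not change $E$, because $a$ is skew-Hermitian. They therefore act only on
\[
\cF-E=-|\gamma^{\eps/2}(y,\ell v)|_\theta^2-(m\Lambda v,v)_\theta+\kappa\eps\Re(\gamma y,v)_\theta,
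\]
and their contribution is bounded by
\begin{equation}\label{err}
Cr^{-(1+\delta)/2}\,\cG^{1/2}\big(E^{1/2}+\eps\mu|v|_\theta\big).
\end{equation}
Every other term of $y'$ is paired with $\xi=2my+\kappa\eps\gamma v$, which satisfies $|\xi|_\theta\lesssim|y|_\theta+\eps|\gamma v|_\theta$ and $|\nabla_\theta\xi|_\theta\lesssim\eps\mu\cG^{1/2}$. So the two terms containing $b$ are also bounded by \eqref{err}. The term $\widetilde Vv$ contributes at most $Cr^{-1-\delta}(\ell^{-1}+\eps\ell^{-2})E$, and $\ell^{-1}\le\eps^{-1}+\eps\ell^{-2}$. We conclude by applying Young's inequality to \eqref{err}.
\end{proof}

\begin{lemma}\label{gron}
Suppose that $\cF'\ge c\cD-\omega E-J$ on $[R_1,R_2]$, where $2\le R_1+1\le R_2\le\infty$, $J\ge0$, $\int\omega\le\Omega$, and $0\le\omega\le c_1\eps$ with $c_1=c_1(c)$ small. Put $\cB=\cF_+(R_2)+\int J$, with $\cF_+(\infty)=0$. Then there is a function $1\le e(r)\le C$, determined by $\omega$, such that on $[R_1,R_2]$
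\begin{gather}
e(r)\cF(r)+\frac c2\int_r^{R_2}\cD\le C\cB,\label{g1}\\
\int_r^{R_2}\cD\le C\cB+Ce^{-(r-R_1)/C}\int_{R_1}^{R_1+1}\cD .\label{g2}
\end{gather}
Here $C$ depends only on $c$ and $\Omega$.
\end{lemma}
\begin{proof}
By \eqref{comp}, $\cF'+\omega\cF\ge\frac c2\cD-J$. This gives \eqref{g1} with $e=\exp\int_{R_1}^r\omega$. Since $\cF\ge-C\cD$, the function $I(r)=\int_r^{R_2}\cD$ satisfies $I\le C(\cB+\cD)=C(\cB-I')$. Averaging over $[R_1,R_1+1]$ bounds $I(R_1)$, and integrating the differential inequality gives \eqref{g2}.
\end{proof}

\subsection{Energies above the threshold}
\begin{lemma}\label{carl}
Let $\lambda\ge0$.

{\rm(i)} If $u\in D(H)$ is supported in $r\le R$, then $\|u\|_{1,1+\lambda}\le C_R\|(\cL-\lambda^2)u\|$, uniformly in $\lambda$.

{\rm(ii)} If $(\cL-\lambda^2)u=0$ and $e^{\tau_0r}u\in\cH^1$ for some $\tau_0>0$, then $u=0$.
\end{lemma}
\begin{proof}
We work with $v$ on $r>1$. Let $\tau\ge\tau_0$ and $\nu=1+\lambda+\tau$. In this proof $\|w\|_{1,\nu}^2=\|w'\|^2+\|\Lambda^{1/2}w\|^2+\nu^2\|w\|^2$ for $w$ vanishing at $r=1$, and $\|\cdot\|_{-1,\nu}$ is the dual norm. Put
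\[
P_\tau=e^{\tau r}(-\partial_r^2+\Lambda-\lambda^2)e^{-\tau r}=S+2\tau\partial_r,\qquad S=-\partial_r^2+\Lambda-\lambda^2-\tau^2 .
\]
Let $w$ vanish near $r=1$. Integrating by parts mode by mode and using $\Lambda'\le-2\Lambda$, we get
\begin{gather*}
\|P_\tau w\|^2\ge\|Sw\|^2+4\tau^2\|w'\|^2+4\tau\|\Lambda^{1/2}w\|^2,\\
(\lambda^2+\tau^2)\|w\|^2\le\|w'\|^2+\|\Lambda^{1/2}w\|^2+\|Sw\|\|w\|.
\end{gather*}
Hence $\sqrt\tau\|w\|_{1,\nu}\lesssim\|P_\tau w\|$.

Now let $w$ be supported in $r\ge2$, with only $\|w\|_{1,\nu}<\infty$. Solve $(-\partial_r^2+\Lambda+\nu^2)w_1=P_\tau w$ with $w_1(1)=0$, so that $\|w_1\|_{1,\nu}=\|P_\tau w\|_{-1,\nu}$. If $\zeta(r)$ vanishes near $1$ and equals $1$ near $[2,\infty)$, then $\|P_\tau(w-\zeta w_1)\|\lesssim\nu\|w_1\|_{1,\nu}$. Therefore
\begin{equation}\label{ca}
\sqrt\tau\|w\|_{1,\nu}\le C(\tau_0)\,\nu\|P_\tau w\|_{-1,\nu}.
\end{equation}
Replacing $-\partial_r^2+\Lambda$ by $\cL$ changes the right side by at most
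\[
C\sup_{\supp w}\big(|A|+|V|+\sinh^{-2}r\big)\|w\|_{1,\nu}.
\]
Replacing the exponent $\tau r$ by $\tau r+\eta\min(r,k)$, $0<\eta\le1$, changes it by at most $C\eta\|w\|_{1,\nu}$.

For (i), center the polar coordinates at distance $R+2$ from $O$, and fix $\tau$ large enough to absorb the potentials.

For (ii), choose $R$ large and $\eta$ small, so that both errors are absorbed for all $\tau\ge\tau_0$ and all $w$ supported in $r\ge R$. Apply the resulting estimate to $(1-\chi(r/R))u$ and let $k\to\infty$. This shows that $e^{\tau r}u\in\cH^1$ implies $e^{(\tau+\eta)r}u\in\cH^1$. So the estimate applies for every $\tau\ge\tau_0$, and gives $\|e^{\tau r}u\|_{L^2(r>2R)}\lesssim e^{2R\tau}$. Thus $u=0$ for $r>2R$, and $u=0$ by (i).
\end{proof}

\begin{proposition}\label{high}
Assume \eqref{dec} with $\delta>0$. Let $\ell=\lambda\ge\lambda_0>0$ and $\max(1,\lambda)\le\mu\lesssim1+\lambda$. For $u\in D(H)$ put $f=(\cL-\lambda^2)u$, $\cB=\|f\|\|u\|_{1,\mu}+\|f\|^2$ and $n_j=\|(\nabla u,\mu u)\|^2_{L^2(S_j)}$. Then
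\[
\sup_jn_j\lesssim\cB,\qquad\eps\int_R^\infty\cG\,dr\lesssim\cB\quad\text{whenever }R^{-\delta}\le\eps\le\tfrac12 .
\]
The constants depend on $\lambda_0$ but not on $\lambda,\eps,R$.
\end{proposition}
\begin{proof}
The second bound follows from the first. Indeed, choose $r_0\in[R-1,R]$ with $|\cF(r_0)|\lesssim\cB$ and integrate Lemma \ref{mono} over $[r_0,\infty)$.

For the first bound take $\eps=\frac12$. Lemma \ref{gron} applies on $[R_1,\infty)$, for a fixed large integer $R_1$, with $\int J\lesssim\cB$. By \eqref{comp} and \eqref{g1},
\begin{equation}\label{nj}
n_j\lesssim\cB+\int_j^\infty\cD\qquad(j\ge R_1).
\end{equation}

{\bf Case 1. Large $\lambda$.} By \eqref{sys},
\[
\cF=2(my,y)_\theta-\big(\Re(my,v)_\theta\big)'+O\big(\mu^{-1}(E+\cG)+|g|_\theta|v|_\theta\big).
\]
So for a fixed bump function $\zeta\ge0$ supported in $(R_1,R_1+1)$, we have $\int\zeta\cF\ge-C\mu^{-1}n_{R_1}-C\cB$. Multiply \eqref{g1} by $\zeta/e$ and integrate. With \eqref{nj} this gives $n_j\lesssim\cB+\mu^{-1}n_{R_1}$ for $j>R_1$. Lemma \ref{carl}(i), applied to $\chi(r-R_1)u$, gives $\sum_{j\le R_1}n_j\lesssim\cB+n_{R_1+1}$. The term $\mu^{-1}n_{R_1}$ is absorbed when $\lambda$ is large.

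{\bf Case 2. Bounded $\lambda$.} If the bound fails, there is a sequence with $\sup_jn_j=1$, $\cB\to0$ and $\lambda$ convergent. By \eqref{nj} and \eqref{g2}, $n_j\lesssim\cB+e^{-cj}$, so the supremum is attained at bounded $j$. By Rellich's theorem and Caccioppoli's inequality, a subsequence converges in $\cH^1_{loc}$ to a nonzero solution of $(\cL-\lambda^2)u=0$ with $n_j\lesssim e^{-cj}$. This contradicts Lemma \ref{carl}(ii).
\end{proof}

\subsection{Energies near the threshold}
\begin{proposition}\label{low}
Assume \eqref{dec} with $\delta=1$, and \eqref{R}. Let $\mu=1$, $0<\eps_0\le\frac12$, let $\lambda>0$ be small enough, and let $0<h\le\lambda^2$. Then every unit vector $u\in\Ran1_{[\lambda^2,\lambda^2+h]}(\cL)$ satisfies
\[
\|\jr^{-1}(u,\nabla u)\|^2+\int_1^\infty\Big(|\gamma^{\eps_0/2}(v,v')|_\theta^2+|\Lambda^{1/2}v|_\theta^2\Big)dr\lesssim_{\eps_0}h .
\]
\end{proposition}
\begin{proof}
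Put $Z=h+\|\jr^{-1}u\|^2$, $Y=h+\lambda Z$ and $E_\lambda=|y|_\theta^2+\lambda^2|v|_\theta^2$. We have $\|f\|\le h$, and $Z\lesssim\lambda^2$ by \eqref{R}. Pair the second equation of \eqref{sys} with $\zeta^2v$, for radial cutoffs $\zeta$ vanishing on $r\le\frac12$. This gives
\begin{equation}\label{cacc}
\int_1^R\big(E_\lambda+|\Lambda^{1/2}v|_\theta^2\big)\lesssim(1+\lambda^2R^2)Z,\qquad\int_1^\infty E_\lambda\lesssim\lambda^2 .
\end{equation}
In particular $\int_1^\infty|g|_\theta E_\lambda^{1/2}\lesssim\lambda h$. Pairing the equation with $\jr^{-2}u$ gives $\|\jr^{-1}\nabla u\|^2\lesssim Z$.

{\bf Step 1. The far region.} Take $\ell=\eps=\lambda$. Lemma \ref{mono} gives $\omega=C\lambda^{-1}r^{-2}$, so Lemma \ref{gron} applies on $[K/\lambda,\infty)$ for a large constant $K$, with $\cB\lesssim\lambda h$. There $\cF\lesssim\lambda h$, and $\int_{2K/\lambda}^\infty\cD\lesssim\lambda h+e^{-c/\lambda}Z\lesssim\lambda Y$ by \eqref{g2} and \eqref{cacc}. By \eqref{comp},
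\begin{equation}\label{far}
\int_{2K/\lambda}^\infty\cG\lesssim Y,\qquad\int_R^{R+1/\lambda}E_\lambda\lesssim Y\quad(R\ge2K/\lambda).
\end{equation}

{\bf Step 2. The middle region.} Fix $0<\eta<1$. Take $\ell=K_1\lambda$, $\eps=K_1^2\lambda$ and $R_1=\eta/(2\lambda)$. By \eqref{far} we can choose $R_2\in[3K/\lambda,4K/\lambda]$ with $E_\lambda(R_2)\lesssim\lambda Y$. The additional term in Lemma \ref{mono} obeys
\[
C\ell^2|v|_\theta\big(|y|_\theta+\eps|\gamma v|_\theta\big)\le C'\ell E+\tfrac c2\eps\cG .
\]
So on $[R_1,R_2]$ we may take $\omega=C(\eta^{-2}+K_1)\lambda$. This is at most $c_1\eps$ if $K_1=K_1(\eta)$ is large. Lemma \ref{gron} applies with $\Omega\lesssim_\eta1$ and $\cB\lesssim_\eta\lambda Y$. As in Step 1, we obtain
\begin{equation}\label{mid}
\int_{\eta/\lambda}^{3K/\lambda}E_\lambda\lesssim_\eta Y .
\end{equation}
Together with \eqref{far}, this gives $\|\jr^{-1}u\|^2_{L^2(r\ge\eta/\lambda)}\lesssim_\eta Y$.

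{\bf Step 3. The near region.} Let $\zeta=\chi(\lambda r/\eta)$ and $f_1=(\cL-\lambda^2)(\zeta u)$. Then $(\sinh r)^{1/2}f_1=\zeta g-2\zeta'y-\zeta''v$, so $\|f_1\|^2\lesssim_\eta\lambda^2Y$ by \eqref{mid}. By \eqref{R},
\[
\|\jr^{-1}\zeta u\|^2\le C\|\zeta u\|\,\|\cL(\zeta u)\|\le C\big(\lambda^2\|\zeta u\|^2+\lambda^{-2}\|f_1\|^2\big)\le C\eta^2\|\jr^{-1}\zeta u\|^2+C_\eta Y .
\]
Fix $\eta$ small. We conclude that $Z\lesssim Y=h+\lambda Z$, and hence $Z\lesssim h$ for small $\lambda$.

{\bf Step 4. The angular weight.} For $\lambda\le\eps_0$, \eqref{cacc}, \eqref{far} and $|av|_\theta\lesssim r^{-1}|v|_\theta$ bound the integrals of $|\gamma^{\eps_0/2}v'|_\theta^2$ and $|\Lambda^{1/2}v|_\theta^2$ by $Ch$. Also $|v(1)|_\theta^2\lesssim h$. For each mode,
\[
(\gamma^{\eps_0}|v|^2)'\le-2\eps_0\gamma^{\eps_0}|v|^2+2\eps_0\Lambda|v|^2+2\gamma^{\eps_0}|v||v'| .
\]
Integrating over $[1,\infty)$ and summing over the modes bounds the remaining term.
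\end{proof}

\subsection{Strichartz estimates for times up to a power of the frequency}
Let $\psi\in C_c^\infty(0,\infty)$ be real, let $\mu$ be large, and put $U(t)=\psi(\sqrt H/\mu)e^{it\sqrt H}$. Let $\widetilde\psi\in C_c^\infty(0,\infty)$ equal $1$ near $\supp\psi$, with $0\le\widetilde\psi\le1$.

\begin{proposition}\label{long}
Suppose that $|A|^2\lesssim\jr^{-1-\delta}$ with $\delta>0$, and that $V$ is bounded. For each admissible pair there is $0<c<1$ such that
\[
\|U(t)f\|_{L^p([0,\mu^c];L^q)}\lesssim\mu^\sigma\|f\| .
\]
\end{proposition}

Adding a constant to $V$ changes $\sqrt H$ by $O(\mu^{-1})$ at frequency $\mu$. By Duhamel's formula this is harmless for $|t|\le\mu$, so in this subsection we assume $V\ge1$.

Fix a large constant $C_0$. A \emph{plank at time $t_0$} is a set
\[
\Pi=\big\{(t,z):\ |t-t_0|\le2,\ \ d(z,\Gamma(t))\le C_0\mu^{-1/2},\ \ |d(z,\Gamma(t_0-5))-(t-t_0+5)|\le C_0\mu^{-1}\big\},
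\]
where $\Gamma$ is a unit speed geodesic. The second estimate below is a refined Strichartz inequality, in the spirit of \cite{Ra,Tao}. Its proof uses the bilinear method of \cite{TVV}.

\begin{lemma}\label{refined}
Let $u=U(t)f$ with $\|f\|\le1$. Then $\|u\|_{L^p([0,1];L^q)}\lesssim\mu^\sigma$ for every admissible pair. Moreover, for an absolute constant $\vartheta>0$,
\begin{equation}\label{ref4}
\|u\|_{L^4([0,1]\times\HH)}\lesssim\mu^{3/8}(\mu^{-1}+\eta)^\vartheta,\qquad\eta=\sup_{\Pi\text{ at time }0}\|u\|_{L^2(\Pi)} .
\end{equation}
\end{lemma}
\begin{proof}
We have $(\partial_t^2+D^2)u=-Wu$ with $\|Wu(t)\|_{-1,\mu}\lesssim1$. The part $\widetilde\psi(D/\mu)u$ is bounded by Duhamel's formula and the free estimates. The time frequencies $\tau$ of $u$ lie in $\mu\supp\psi$. Near this set, the multiplier $(\mu^2+D^2)(1-\widetilde\psi(D/\mu))(D^2-\tau^2)^{-1}$ is bounded on $L^2$, together with its derivatives in $\tau/\mu$. So the remaining part of $u$ is $O(1)$ in $L^\infty_t\cH^1_\mu$, and \eqref{sob} gives the first claim. We turn to \eqref{ref4}.

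{\bf Step 1. Transfer to flat space.} View $\HH$ as the unit hyperboloid in $\R^{1+2}$. As in \cite{Ta}, the map $(t,z)\mapsto e^tz$ is conformal, and the flat wave operator satisfies $\Box(e^{-t/2}u)=e^{-5t/2}(-\partial_t^2+\Delta+\frac14)u$. Cover $\HH$ by unit balls $B_i$ with bounded overlap. Cut $e^{-t/2}u$ off smoothly near $[0,1]\times B_i$, move $B_i$ to the origin by an isometry, and call the resulting function on $\R^{1+2}$ $w_i$. Put
\[
n_i=\mu^{-1}\|w_i\|_{H^1(\R^3)}+\mu\|w_i\|_{H^{-1}(\R^3)}+\|(\mu^2-\Delta_{\R^3})^{-1/2}\Box w_i\| .
\]
Then $\sum n_i^2\lesssim1$. Indeed, $u=\partial_t\tilde u$ with $\|\tilde u(t)\|\lesssim\mu^{-1}$, and $Wu=-\dv(Au)+O(|\nabla u|+|u|)$.

A \emph{flat plank} is a $1\times\mu^{-1/2}\times\mu^{-1}$ box whose long side is null and whose two longer sides span a null plane. The conformal map preserves null geodesics and light cones. So for $C_0$ large, the intersection of a flat plank with $\supp w_i$ lies in the image of a plank at time $0$. Thus $w_i$ has $L^2$ norm $O(\eta)$ on each flat plank. It suffices to prove, for each scalar component $w$ of $w_i$ and $1\le\beta\le\mu^{1/10}$, that
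\begin{equation}\label{flat}
\|w\|_{L^4}\lesssim\mu^{3/8}\big(\beta^{-1/5}n_i+\beta^C(\eta n_i)^{1/2}\big).
\end{equation}
Summing fourth powers in $i$ and optimizing in $\beta$ then gives \eqref{ref4}.

{\bf Step 2. Bilinear estimate.} Decompose $w$ smoothly into dyadic pieces $\phi$ with Fourier support in $\langle(\tau,\xi)\rangle\approx\nu$, $\langle|\tau|-|\xi|\rangle\approx K$. Then
\[
\|\phi\|\lesssim n_i/\omega,\qquad\omega=\frac\nu\mu+\frac\mu\nu+\frac{\nu K}{\mu+\nu},\qquad\text{and}\qquad K+\frac{\nu K}\mu\lesssim\omega^2 .
\]
Suppose $K\ll\nu$, fix the sign of $\tau$, and let $\alpha_0=(K/\nu)^{1/2}$. Let $\phi_1,\phi_2$ be the parts of $\phi$ in two angular sectors of aperture and separation $\approx\alpha\gtrsim\alpha_0$, with Fourier supports $\Sigma_1,\Sigma_2$. The gradient of $|\xi|+|\xi_0-\xi|$ has size $\approx\alpha$ when $\xi$ and $\xi_0-\xi$ lie in the two sectors. Hence $|\Sigma_1\cap(\zeta-\Sigma_2)|\lesssim\nu K^2/\alpha$ for every $\zeta\in\R^3$. By Cauchy--Schwarz,
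\[
\|\phi_1\phi_2\|\lesssim(\nu K)^{3/4}(\alpha_0/\alpha)^{1/2}\|\phi_1\|\|\phi_2\| .
\]
Expand $\phi^2$ by a Whitney decomposition in angle, stopped at sectors $\Sigma$ of aperture $\beta\alpha_0$. The products coming from adjacent sectors have boundedly overlapping Fourier supports. We get
\begin{equation}\label{whit}
\|\phi\|_{L^4}^2\lesssim\beta^{-1/2}(\nu K)^{3/4}\|\phi\|^2+\sup_\Sigma\|\phi_\Sigma\|_{L^\infty}\|\phi\| .
\end{equation}

{\bf Step 3. Summation.} With $\beta=1$, \eqref{whit} and Bernstein's inequality give
\[
\|\phi\|_{L^4}\lesssim(\nu K)^{3/8}\|\phi\|\lesssim\mu^{3/8}\omega^{-1/4}n_i .
\]
For $K\approx\nu$ the same bound follows from Bernstein's inequality alone. There are $O(j^2)$ pieces with $\omega\approx2^j$, so those with $\omega>\beta$ contribute $O(\mu^{3/8}\beta^{-1/5}n_i)$.

If $\omega\le\beta$, then $K$ and $(\nu/\mu)^{\pm1}$ are $O(\beta^2)$. So $\phi_\Sigma=k*w$, where $|k(X)|\lesssim\beta^C\mu^{3/2}(1+|X|_\Sigma)^{-4}$ and the unit ball of the norm $|\cdot|_\Sigma$ is a flat plank. Therefore $\|\phi_\Sigma\|_{L^\infty}\lesssim\beta^C\mu^{3/4}\eta$, and \eqref{whit} yields \eqref{flat}.
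\end{proof}

In the next two lemmas we fix $x\in\HH$ and write $\varsigma=t-d(x,z)$ for the delay behind the light cone from $(0,x)$. We consider
\begin{equation}\label{packet}
u(t)=\int U(t-s)F(s)\,ds,\qquad\supp F\subset\{3\le t\le7,\ |\varsigma|\le C_0\mu^{-1}\},\qquad\|F\|_{L^2_{t,z}}\le1 .
\end{equation}
All constants are independent of $x$. We first show that $u$ stays near the cone. The proof combines a weighted energy of Alinhac's type \cite{Al} with the outgoing multiplier of Dafermos, Rodnianski \cite{DR}.

\begin{lemma}\label{thin}
For $8\le t\le\mu$ and $1\le M\le\mu$, we have $\|u(t)\|_{L^2(|\varsigma|\ge M/\mu)}\lesssim M^{-1/4}$.
\end{lemma}
\begin{proof}
In this proof polar coordinates are centered at $x$, and $t\lesssim\mu$.

{\bf Step 1. The weighted energy.} Let $w_0$ be the retarded solution of $(\partial_t^2+H)w_0=F$. It has bounded energy and is supported in $\{t\ge3,\ \varsigma\ge-C_0/\mu\}$. Put $w=\psi(D_t/\mu)w_0$ and $G=\psi(D_t/\mu)F$. Then $u=2\partial_tw+O(\mu^{-\infty})$ in $L^2$ for $t\ge8$. Also $w$ has energy $O(\mu^{-\infty})$ where $t\le2.9$ or $\varsigma\le-\frac12$.

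Let $\rho(\varsigma)$ equal $1+\mu|\varsigma|$ on $[-1,0]$ and $(1+\mu\varsigma)^{1/4}$ on $[0,1]$, extended continuously by constants. Then $\rho(\varsigma+s)\le(1+\mu|s|)\rho(\varsigma)$, so $\rho G$ is bounded in $L^1_tL^2\cap L^2_tL^2$. Define
\[
\cN(t)=\|\rho\,(\partial_tw,\nabla_Aw)(t)\|,\qquad\cN_*(t)=1+\sup_{s\le t+\mu^{-1/2}}\cN(s)\lesssim\mu .
\]
It suffices to show $\cN_*(\mu)\lesssim1$. The functions $\mu w$ and $\mu^{-1}\partial_t^2w$ are time convolutions of $\partial_tw$ with Schwartz kernels at scale $\mu^{-1}$. Hence
\begin{equation}\label{conv}
\|\rho\,(\mu w,\partial w,\mu^{-1}\partial_t^2w)(t)\|\lesssim\cN_*(t),
\end{equation}
and the same norm without $\rho$ is $O(1)$. The energy identity reads
\begin{equation}\label{ghost}
\frac d{dt}\cN^2=\int(\rho^2)'\big(|(\partial_t+\partial_r+a)w|^2+|(\nabla_\theta+b)w|^2\big)+2\Re\langle\rho^2(G-Vw),\partial_tw\rangle .
\end{equation}
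Note that $(\rho^2)'\le\mu(1+\mu\varsigma)^{-1/2}$ on $[0,1]$, and $(\rho^2)'\le0$ elsewhere.

{\bf Step 2. Removing the divergence term.} At time $t$ on $\{|\varsigma|\le2\}$, the triangle inequality gives
\[
|A|\le\alpha(t):=C\langle t-d(x,O)\rangle^{-(1+\delta)/2},\qquad\int_\R\alpha^2dt\lesssim1 .
\]
Let $\phi=(9\mu^2-\Delta)^{-1}\dv(\chi(|\varsigma|)Aw)$. Test the equation for $\partial_t^j\phi$ with $\rho^2\partial_t^j\phi$, $j=0,1,2$, and use $|\nabla\rho|\le\mu\rho$ and \eqref{conv}. This gives
\[
\|\rho\,(\mu^2\phi,\mu\partial\phi,\partial_t^2\phi)(t)\|\lesssim\alpha(t)\cN_*(t),
\]
and again the norm without $\rho$ is $O(1)$. On $\{|\varsigma|\le1\}$,
\[
(\partial_t^2-\Delta)(w-\phi)=G+(A,\nabla w)+O(|w|)-\partial_t^2\phi+9\mu^2\phi .
\]
Let $\zeta(t,\varsigma)$ be a cutoff which vanishes if $t\le2.5$ or $\varsigma\le-1$, and equals $1$ if $t\ge2.9$ and $\varsigma\ge-\frac12$. On $\{\varsigma\le1\}$, the function $v=\zeta(\sinh r)^{1/2}(w-\phi)$ is supported in $r\ge\frac32$ and solves
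\begin{equation}\label{vg}
v_{tt}-v_{rr}+\Lambda v=g,\qquad\|\rho g(t)\|_{L^2(\varsigma\le1)}\lesssim\|\rho G(t)\|+(\alpha(t)+\mu^{-1})\cN_*(t).
\end{equation}

{\bf Step 3. The flux.} With $L=\partial_t+\partial_r$, we have for each mode
\[
(\partial_t-\partial_r)|Lv|^2+L(\Lambda|v|^2)-\Lambda'|v|^2=2\Re(g\cdot\overline{Lv}).
\]
Fix $T$, and restrict all integrals to $t\le T$. Integrate the identity over $\{\varsigma\le s\}$, $s\le1$, and use $-\Lambda'\ge2\Lambda$. We get
\[
\|Lv\|^2_{L^2(\varsigma=s)}+\|\Lambda^{1/2}v\|^2_{L^2(\varsigma\le s)}\le\int_{-1}^s\|g\|_{L^2(\varsigma=s')}\|Lv\|_{L^2(\varsigma=s')}\,ds',
\]
and hence
\[
\|(Lv,\Lambda^{1/2}v)\|_{L^2(\varsigma\le s)}\lesssim\int_{-1}^s\|g\|_{L^2(\varsigma=s')}\,ds' .
\]
Within $\{\varsigma\le1\}$, let $g_0$ be the $L^2$ norm of $\rho g$ on $\{\mu\varsigma\le1\}$, and $g_i$ its norm on $\{2^{i-1}\le\mu\varsigma\le2^i\}$. For $s\le2^j/\mu$ the last integral is at most $C\mu^{-1/2}\sum_{i\le j}2^{i/4}g_i$. By Young's inequality for sequences,
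\begin{equation}\label{flux}
\iint_{0\le\varsigma\le1}(\rho^2)'\,|(Lv,\Lambda^{1/2}v)|^2\lesssim\sum_j\Big(\sum_{i\le j}2^{(i-j)/4}g_i\Big)^2\lesssim\|\rho g\|^2_{L^2(\varsigma\le1)} .
\end{equation}

{\bf Step 4. Gronwall's inequality.} On $\{0\le\varsigma\le1\}$, the two derivatives in \eqref{ghost}, multiplied by $(\sinh r)^{1/2}$, differ from $Lv$ and $\nabla_\theta v$ by $O(\mu^{-1})$ in $L^\infty_tL^2$. This difference contributes $O(t/\mu)=O(1)$ to $\cN^2$. So \eqref{conv}--\eqref{flux} give
\[
\cN_*(t)^2\lesssim\cN_*(t)+\int_0^{t+\mu^{-1/2}}(\alpha^2+\mu^{-1})\cN_*^2\,ds\qquad(0\le t\le2\mu).
\]
By Gronwall's inequality, $\cN_*(T)^2\lesssim1+\mu^{-1/2}\cN_*(T+\mu^{-1/2})^2$ for $T\le2\mu$. Iterating four times and using $\cN_*\lesssim\mu$ gives $\cN_*(\mu)\lesssim1$.
\end{proof}

\begin{lemma}\label{spread}
Let $N\ge1$ be an integer and $8\le t\le\mu^{1/(8N)}$. Then $\|u(t)\|_{L^2(B)}\lesssim_Nt^{-N}$ for every ball $B$ of radius $C_0\mu^{-1/2}$.
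\end{lemma}
\begin{proof}
We may assume $t$ is large. Put $h=t^{4N}/\mu\le\mu^{-1/2}$. By Lemma \ref{thin}, for $8\le s\le t$ the norm of $u(s)$ on $\{|\varsigma|\ge h\}$ is $O(t^{-N})$. So we may assume that $B$ contains a point where $|t-d(x,\cdot)|\le h$. Let $\Gamma$ be the geodesic from $\Gamma(0)=x$ through this point, and define
\[
X(s,j)=\{z:\ d(x,z)\le s+h,\ \ d(z,\Gamma(t+1))\le t+1-s+jh\},\qquad m(s,j)=\|u(s)\|_{L^2(X(s,j))}.
\]
We use only $8\le s\le t$ and $j\le C(N)$. By the hyperbolic Pythagorean theorem, $X(s,j)$ lies in a box around $\Gamma(s)$ of length $O(h)$ along $\Gamma$ and width $O(h^{1/2})$. For the same reason, $B\cap\{|t-d(x,\cdot)|\le h\}\subset X(t,j_0)$ with $j_0=O(1)$.

Let $\widetilde U$ be defined like $U$, with $\widetilde\psi$ in place of $\psi$, so that $u(s)=\widetilde U(s-s')u(s')$. Let $s'<s$. A point outside $X(s',j+1)$ either has $d(x,\cdot)>s'+h$, or is at distance at least $s-s'+h$ from $X(s,j)$. By \eqref{speed},
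\begin{equation}\label{iter}
m(s,j)\le\|1_{X(s,j)}\widetilde U(s-s')1_{X(s',j+1)}\|\;m(s',j+1)+Ct^{-N}.
\end{equation}

There is an interval $J\subset[8,t]$ of length $t/5$ on which $d(O,\Gamma(s))\ge t/5$. We claim that the operator norm in \eqref{iter} is $O(t^{-1/4})$ if $s,s'\in J$ and $s-s'=\tau:=t^{1/4}$.

By finite speed, at a cost $O(\mu^{-\infty})$ we may set $A=0$ outside the ball of radius $\tau+2$ about $\Gamma(s')$. Then $\|A\|_\infty\lesssim t^{-1/2}$. Let $H_0=-\Delta-\frac14$, $K=\mu^2(H+\mu^2)^{-1}$ and $K_0=\mu^2(H_0+\mu^2)^{-1}$. The resolvent identity gives $\|K-K_0\|\lesssim\mu^{-1}t^{-1/2}+\mu^{-2}$. Now $\widetilde U(\tau)=\Phi(K)$ with $|\Phi|\le1$ and $|\Phi''|\lesssim(\mu\tau)^2$. So $\|\Phi(K)-\Phi(K_0)\|\lesssim\tau t^{-1/2}=t^{-1/4}$ by \eqref{peller}.

By the inverse Abel transform (see \cite{AP}), the kernel of $\Phi(K_0)=\widetilde\psi(\sqrt{H_0}/\mu)e^{i\tau\sqrt{H_0}}$ at distance $d$ is
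\[
C\int_d^\infty\frac{k'(\xi)\,d\xi}{\sqrt{\cosh\xi-\cosh d}},\qquad|k'(\xi)|\lesssim\mu^2\langle\mu(\xi-\tau)\rangle^{-2},
\]
where $k$ is the Fourier transform of the even extension of the multiplier. Since $\cosh\xi-\cosh d\ge(\xi-d)\sinh d$, the kernel is $O(\mu^{3/2}(\sinh d)^{-1/2})$. Between our two sets its Hilbert--Schmidt norm is therefore $O((\mu h)^{3/2}e^{-\tau/2})=O(t^{6N}e^{-\tau/2})$. This proves the claim.

Apply \eqref{iter} once, with operator norm at most $1$, to pass from $t$ to the right end of $J$. Then apply it $4N$ times with step $\tau$ inside $J$. This gives $m(t,j_0)\lesssim t^{-N}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{long}]
Let $\cT_kf$ and $\cT_\Pi f$ be the restrictions of $U(t)f$ to $[k,k+1]\times\HH$ and to $\Pi$. Let $|k-l|\le\mu^{1/(9N)}$, and let $\Pi,\Pi'$ be planks at times $k,l$. Lemma \ref{spread}, with $\psi^2$ in place of $\psi$, gives $\|\cT_\Pi\cT_{\Pi'}^*\|\lesssim\langle k-l\rangle^{-N}$. Here we translate in time if $k\ge l$, and take adjoints otherwise.

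Applying \eqref{ref4} to $f=\cT_\Pi^*F$ gives $\|\cT_l\cT_\Pi^*\|_{L^2\to L^4}\lesssim\mu^{3/8}\langle k-l\rangle^{-N\vartheta}$. Dualize this, and apply \eqref{ref4} again to a constant multiple of $\mu^{-3/8}\cT_l^*F$. We obtain
\[
\|\cT_k\cT_l^*\|_{L^{4/3}\to L^4}\lesssim\mu^{3/4}\langle k-l\rangle^{-N\vartheta^2}.
\]
The pair $(\max(p,4),q)$ lies in the interior of the admissible set. So it is obtained by interpolation between $(4,4)$, with positive weight, and another admissible pair. For the latter we use the first claim of Lemma \ref{refined}. Since $\sigma$ is affine in $1/q$, for $N$ large this gives, with H\"older's inequality in time,
\[
\|\cT_k\cT_l^*\|_{L^{p'}L^{q'}\to L^pL^q}\lesssim\mu^{2\sigma}\langle k-l\rangle^{-2}.
\]
Summing in $k,l$ and using the $TT^*$ argument finishes the proof.
\end{proof}

\subsection{Conclusion}
We treat Theorems \ref{T1} and \ref{T2} together. On $\Ran P$ we have $\|\sqrt Hf\|\approx\|\nabla f\|$, and $P$ is bounded on $\cH^1$. This gives the energy bound in \eqref{S}. By Duhamel's formula and Minkowski's inequality, it suffices to consider $u=e^{it\sqrt H}f$ with $f\in\Ran P$.

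Fix a large dyadic $\mu_0$. Split $f$ into a low block, where $\sqrt H\le\mu=\mu_0$, and blocks where $\mu/2<\sqrt H\le\mu$, for dyadic $\mu>\mu_0$. It is enough to prove, for a unit vector $f$ in one block,
\begin{equation}\label{block}
\|\jr^{-1}(\nabla u,\mu u)\|_{L^2_tL^2_x}\lesssim\mu,\qquad\|u\|_{L^p_tL^q_x}\lesssim\mu^\sigma .
\end{equation}
Indeed, the blocks have disjoint time frequencies, so \eqref{LE} follows by Plancherel's theorem in $t$. Applying \eqref{block} also to $Hf$ and using \eqref{sob} gives $\|\nabla u\|_{L^p_tL^q_x}\lesssim\mu^{1+\sigma}$. Then \eqref{S} follows from \eqref{besov} with $s=1-\sigma$, since $p\ge2$.

{\bf Step 1. Local energy.} For a unit vector in $\Ran1_I(\sqrt H)$, with $I$ a short interval in the block away from $\frac12$, the quantity $\cB$ of Proposition \ref{high} is $O(\mu^2|I|)$. So \eqref{kato} gives, away from the threshold,
\begin{equation}\label{led}
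\sup_j\|(\nabla u,\mu u)\|_{L^2(\R\times S_j)}\lesssim\mu,\qquad\int_\R\int_R^\infty\Big(|\gamma^{\eps/2}(v',\mu v)|_\theta^2+|\Lambda^{1/2}v|_\theta^2\Big)dr\,dt\lesssim\frac{\mu^2}\eps
\end{equation}
for $R^{-\delta}\le\eps\le\frac12$. We used the first bound to replace $y$ by $v'$. Near the threshold we use Proposition \ref{low} in the same way, noting that \eqref{R} excludes an eigenvalue at $\frac14$. This proves the first half of \eqref{block}. Absolute continuity follows, because $\|\jr^{-1}1_I(\sqrt H)P\|^2\lesssim|I|$ and $\jr^{-1}$ has dense range.

{\bf Step 2. The low block.} Take $\eps=\eps_0$ as in Lemma \ref{bern}. That lemma, the bounds of Step 1, and Sobolev's inequality near $O$ give $\|u\|_{L^2_tL^q_x}\lesssim1$. The time frequencies are bounded, so the same holds in $L^p_tL^q_x$.

{\bf Step 3. Approximate solutions.} Let $\mu>\mu_0$, and let $w\in L^2_t\cH^1$ have time frequencies in $[\mu/2,\mu]$. We claim that for $1\le T\le\mu^c$,
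\begin{equation}\label{quasi}
\|w\|_{L^p_tL^q_x}\lesssim\mu^\sigma\big(T^{-1/2}\|w\|_{L^2_tL^2_x}+T^{1/2}\|(\partial_t^2+H)w\|_{L^2_t\cH_\mu^{-1}}\big).
\end{equation}
Take $\psi=1$ on $[\frac14,2]$ and $\Psi=\psi(\sqrt H/\mu)$. By the spectral theorem and Plancherel's theorem,
\[
\|(1-\Psi)w\|_{L^2_t\cH^1_\mu}+\|(D_t-\sqrt H)\Psi w\|_{L^2_tL^2_x}\lesssim\|(\partial_t^2+H)w\|_{L^2_t\cH^{-1}_\mu}.
\]
For $(1-\Psi)w$ use \eqref{sob} and Bernstein's inequality in $t$, which cost $\mu^{1/2-1/p-2/q}\le\mu^\sigma$. For $\Psi w$ use Proposition \ref{long} and Duhamel's formula on each interval of length $T$, starting from a time at which $\|w(t)\|^2$ is at most its mean. Summing the squares over the intervals gives \eqref{quasi}.

{\bf Step 4. The high blocks.} Let $T=\mu^c$ and $\eps=T^{-\delta}$. Then $\mu^\eps\lesssim1$, and \eqref{led} holds with $R=T$. Write $u=w_1+w_2+w_3$, where
\[
w_1=\chi(r/T)u,\qquad w_2=\Xi u,\qquad\Xi=(1-\chi(r/T))\,\chi(-\eps\log\Lambda).
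\]

By \eqref{led}, $\|w_1\|_{L^2_tL^2_x}\lesssim T^{1/2}$ and $\|[H,\chi(r/T)]u\|_{L^2_tL^2_x}\lesssim\mu T^{-1/2}$. So \eqref{quasi} bounds $w_1$.

On the support of $\Xi$ we have $\Lambda\ge e^{-2/\eps}$, hence $\gamma^\eps\gtrsim1$. Also $|\Xi'|+|\Xi''|\lesssim\eps$, and $\Xi$ commutes with $\partial_\theta$. So \eqref{led} gives $\|w_2\|_{L^2_tL^2_x}\lesssim\eps^{-1/2}$ and $\|[\Delta,\Xi]u\|_{L^2_tL^2_x}\lesssim\mu\eps^{1/2}$. The operator $\Xi$ acts on each circle separately and is bounded on $\cH^{\pm1}_\mu$. Therefore
\[
\|W\Xi u\|_{L^2_t\cH_\mu^{-1}}+\|\Xi Wu\|_{L^2_t\cH_\mu^{-1}}\lesssim\|r^{-(1+\delta)/2}(u,\mu^{-1}\nabla u)\|_{L^2(\R\times\{r\ge T\})}\lesssim T^{-\delta/2}=\eps^{1/2}.
\]
Thus \eqref{quasi}, with $1/\eps$ in place of $T$, bounds $w_2$.

Finally $w_3$ is supported where $r\ge T$ and $\Lambda\le e^{-1/\eps}$. There $\Lambda\le\Lambda^{\eps_0}\lesssim e^{-\eps_0/\eps}\gamma^\eps$. By Lemma \ref{bern} and \eqref{led},
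\[
\|w_3\|^2_{L^2_tL^q_x}\lesssim\mu^2\eps^{-1}e^{-\eps_0/\eps}=O(\mu^{-\infty}).
\]
Bernstein's inequality in $t$ gives the same in $L^p_tL^q_x$. This proves \eqref{block}, and with it Theorem \ref{T2} and the direct part of Theorem \ref{T1}.

\subsection{The converse}
Suppose $\cL$ has finitely many negative eigenvalues $e_i$, with orthonormal eigenfunctions $\phi_i$. By Agmon's estimate, $e^{cr}\phi_i\in\cH^1$ for some $c>0$. Put
\[
Q(f)=\||\cL|^{1/2}f\|^2=\langle\cL f,f\rangle+2\sum_i|e_i||\langle f,\phi_i\rangle|^2 .
\]
Let $G$ be a bounded function with $\|Ge^{it\sqrt H}Pf\|_{L^2_tL^2_x}\lesssim\|f\|_{\cH^1}$. By \eqref{kato}, $\|G1_{[-\lambda^2,\lambda^2]}(\cL)\|\lesssim\lambda$ for small $\lambda$, and hence for all $\lambda>0$. Decompose $f$ dyadically in $|\cL|^{1/2}$ between $\lambda_1$ and $\lambda_2\ge2\lambda_1$, and use Cauchy--Schwarz. This gives
\begin{equation}\label{log}
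\|Gf\|^2\lesssim\lambda_1^2\|f\|^2+\Big(\log\frac{\lambda_2}{\lambda_1}+\lambda_2^{-2}\sup_{\supp f}|G|^2\Big)Q(f).
\end{equation}

Assume \eqref{LE}, take $G=\jr^{-1}$, and let $k\ge1$. For $f$ supported in $R\le\jr\le e^{2k}R$, choose $\lambda_2=1/R$ and $\lambda_1=ce^{-2k}/R$ with $c$ small. Then \eqref{log} gives $\|Gf\|^2\lesssim kQ(f)$.

Take a partition $\sum_{j\ge0}\zeta_j^2=1$ such that $\zeta_j$ is supported in $jk\le\log\jr\le(j+2)k$ and $\sum|\nabla\zeta_j|^2\lesssim k^{-2}G^2$. The IMS localization formula and the decay of $\phi_i$ give $\sum_jQ(\zeta_jf)\lesssim Q(f)+k^{-2}\|Gf\|^2$ for every $f\in\cH^1$. Hence $\|Gf\|^2\lesssim kQ(f)+k^{-1}\|Gf\|^2$. Taking $k$ large proves \eqref{R}.\qed

\section{Proof of Corollary \ref{C1}}
Part (i) follows from Lemma \ref{hardy} and Theorem \ref{T1}. For (ii), Lemma \ref{hardy} gives a ball $B_0$ such that
\begin{equation}\label{ext}
c\|\jr^{-1}f\|^2\le\langle\cL f,f\rangle+C\|f\|^2_{L^2(B_0)} .
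\end{equation}
The IMS formula and $\nabla_A^*\nabla_A\ge\frac14$ give, for every ball $B$,
\begin{equation}\label{loc}
\|f\|^2_{\cH^1(B)}\le C_B\big(\langle\cL f,f\rangle_++\|\jr^{-1}f\|^2\big).
\end{equation}
On the negative spectral subspace of $\cL$, restriction to $B_0$ is therefore injective, and $\|f\|_{\cH^1(B_0)}\lesssim\|f\|_{L^2(B_0)}$. By Rellich's theorem this subspace has finite dimension.

Theorem \ref{T1} gives (a)$\Rightarrow$(b), and H\"older's inequality gives (b)$\Rightarrow$(c).

Assume (c). Let $\cL\phi=0$ with $\jr^{-1}\phi\in L^2$, and put $f_k=\chi(2^{-k}r)\phi$. Then $\langle\cL f_k,f_k\rangle=\|\phi\nabla\chi(2^{-k}r)\|^2$ is summable in $k$. So is $|\langle f_k,\phi_i\rangle|^2$, because $e_i\langle f_k,\phi_i\rangle=-\langle\phi,[H,\chi(2^{-k}r)]\phi_i\rangle$. Hence $kQ(f_k)\to0$ along a subsequence. Also $2^{-k}\|f_k\|\to0$ by dominated convergence. Apply \eqref{log} with $G=1_B$, $\lambda_1=2^{-k}$ and $\lambda_2=1$. We find $\phi=0$ on every ball $B$, which is (d).

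Finally, suppose that (a) fails. Choose $f_k$ with $\|\jr^{-1}f_k\|=1$ and $Q(f_k)\to0$. By \eqref{loc}, a subsequence converges weakly in $\cH^1_{loc}$ and strongly in $L^2_{loc}$ to some $\phi$ with $\jr^{-1}\phi\in L^2$. By \eqref{ext}, $\phi\ne0$. For test functions $h$ we have $|\langle\cL f_k,h\rangle|^2\le Q(f_k)Q(h)\to0$, so $\cL\phi=0$. Thus (d) fails.\qed

\section{Proof of Theorem \ref{T3}}
Let $(s,\theta)$ be polar coordinates about any point, and let $A=i\alpha(s)\sinh s\,d\theta$ with $\alpha$ real. Then $|A|=|\alpha|$. On radial functions, written in terms of $v=(\sinh s)^{1/2}u$, the operator $\cL$ acts as
\[
-\partial_s^2+w,\qquad w=\alpha^2-\tfrac14\sinh^{-2}s .
\]

{\bf Proof of (i).} We may assume $M(r)\le C\log(2+r)$. Lemma \ref{hardy} gives $H\ge\frac14$ and \eqref{R} for any bounded $A$. Suppose that the $L^2_tX$ norm of solutions is bounded by the right side of \eqref{LE}, for some norm $X$. Apply this to $e^{it\sqrt{1/4+\lambda^2}}f$ on $[0,T]$, with $0\le\lambda\le1$, and optimize in $T$. We get
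\begin{equation}\label{qm}
\|f\|_X^2\lesssim\|f\|_{\cH^1}\|(\cL-\lambda^2)f\| .
\end{equation}

Let $R$ be large and $K=M(R)/7$. Center the coordinates at a point $x$ with $d(x,O)=3R$, and take $\alpha=KR^{-1}1_{[R,2R]}$. Let $\phi>0$ be the radial Dirichlet ground state on the ball $\{s<2R\}$, with $\phi(x)=1$ and $\cL\phi=\lambda^2\phi$. A test function supported in $R/2<s<R$ shows that $\lambda\lesssim1/R$.

On $[0,R]$, $\phi$ is a spherical function, so $v\lesssim1+s$. There $v$ is concave, so $v(R)\lesssim R^{-1/2}\|\phi\|_{L^2(s<R)}$. On $[R,2R]$ we have $v''\ge(K/2R)^2v$ and $v(2R)=0$. So $v$ is convex and decreasing there, and $v(s)\le v(R)e^{-K(s-R)/(2R)}$. Cut $\phi$ off smoothly in $\frac32R\le s\le2R$ and call the result $f$. Then
\begin{gather*}
\|(\cL-\lambda^2)f\|\lesssim R^{-2}e^{-K/5}\|f\|,\qquad\|f\|_{\cH^1}^2\lesssim\|f\|^2\lesssim R^3,\\
\|\jr^{-1}f\|\gtrsim R^{-1}\|f\|,\qquad\|f\|_{L^q}\gtrsim1 .
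\end{gather*}
These bounds persist if $\alpha$ is replaced by a smooth function between $0$ and $\alpha$ which is close enough to $\alpha$ in $L^2$.

Let $A$ be the sum of these forms over $R=6^j$, $j\ge j_0$. The balls are disjoint, and $|A|\le M(r)\jr^{-1}$. If \eqref{LE} held, \eqref{qm} would give $1\lesssim e^{-K/5}$, which is false as $j\to\infty$. If \eqref{S} held with $p=2$, it would give $1\lesssim Re^{-K/5}$. This is false when $M(r)=C\log(2+r)$ with $C>35$.

{\bf Proof of (ii).} We use a construction of Wigner--von Neumann type, centered at $O$. Write the regular radial solution of $-v''+wv=\lambda^2v$ as $v=\varrho\sin\varphi$, $v'=\lambda\varrho\cos\varphi$. Then
\[
\varphi'=\lambda-\lambda^{-1}w\sin^2\varphi,\qquad(\log\varrho)'=(2\lambda)^{-1}w\sin2\varphi .
\]
Take $\alpha=0$ for $r\le1$. For $r\ge1$, solve the first equation with
\[
\alpha=2(1-\chi(r))(\lambda/r)^{1/2}(1-\sin2\varphi).
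\]
Then $\alpha$ is smooth, $\alpha=O(r^{-1/2})$ and $\varphi'=\lambda+O(1/r)$. The trigonometric polynomial $(1-\sin2\varphi)^2\sin2\varphi$ has mean $-1$. An integration by parts gives $\log\varrho=-2\log r+O(1)$. Hence $v,v'\in L^2(1,\infty)$, and $\frac14+\lambda^2$ is an eigenvalue of $H$.\qed

\end{document}
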